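\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\quot}{/\!\!/}
\renewcommand{\hom}{\mathsf{Hom}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\U}{\mathsf{U}}

\title[Retracting Character Varieties of Abelian Groups]{A short proof of the retraction theorem for character varieties of Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finitely generated Abelian group, and let $K$ be a maximal compact subgroup of a real or complex reductive algebraic group $G$, possibly disconnected. A theorem of Florentino and Lawton says that the $G$-character variety of $\Gamma$ strongly deformation retracts onto $\hom(\Gamma,K)/K$. We derive this theorem from a one-line identity for the polar decomposition and Schur's inequality for eigenvalues. One argument covers the real, complex and disconnected cases. It uses none of the theorems of Kempf--Ness, Luna, Richardson or Richardson--Slodowy on which earlier proofs depend.
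\end{abstract}

\maketitle

\section{Introduction}

Commuting tuples in a Lie group, taken up to conjugation, parametrize flat bundles over a torus. Their topology is most accessible when the group is compact, so it is useful to know that the reductive case can be reduced to the compact one.

Let $G$ be a complex reductive algebraic group, or the group of real points of such a group defined over $\R$. It need not be connected. For a finitely generated group $\Gamma$, let $\hom(\Gamma,G)^{ps}$ be the space of \emph{polystable} representations, those whose conjugation orbit is closed. The \emph{character variety} is the orbit space
\[
\X_{\Gamma}(G):=\hom(\Gamma,G)^{ps}/G .
\]
For complex $G$ one may take instead the geometric invariant theory (GIT) quotient $\hom(\Gamma,G)\quot G$. For a compact group $K$, put $\X_\Gamma(K):=\hom(\Gamma,K)/K$. All topologies are Euclidean ones or their quotients.

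The purpose of this article is to give a short proof of the main result of \cite{FL14}.

\begin{thm}[Florentino--Lawton]\label{thm:main}
Suppose that $\Gamma$ is finitely generated and Abelian, and that $K$ is a maximal compact subgroup of the real or complex reductive algebraic group $G$. Then the natural map $\X_\Gamma(K)\to\X_\Gamma(G)$ is an embedding, and its image is a strong deformation retract. For complex $G$, the same holds with $\hom(\Gamma,G)\quot G$ in place of $\X_\Gamma(G)$.
\end{thm}

The corresponding statement for free groups is in \cite{FL09,CFLO}, and further classes of groups are treated in \cite{FL20}. Pettet and Souto \cite{PS} proved that $\hom(\Z^r,G)$ deformation retracts onto $\hom(\Z^r,K)$.

We know of two earlier approaches to Theorem \ref{thm:main}. The original one \cite{FL14} uses theorems of Luna \cite{Lu}, Richardson \cite{Ri} and Birkes \cite{Bi} to pass to tuples of semisimple elements, and then rescales their eigenvalues. On the continuity of this rescaling, see Remark \ref{rem:discontinuous}.

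The second approach, the simplest known to us, is due to Bergeron \cite{Be}. He shows that the representations of minimal norm in their orbits are those consisting of normal matrices, and he rescales eigenvalues only on this set $\N$. To identify $\N$ he uses the Kempf--Ness theorem \cite{KN}, Richardson's criterion for closed orbits \cite{Ri}, and the structure of the Zariski closure of the image of $\Gamma$. The homeomorphism $\N/K\cong\X_\Gamma(G)$ is then taken from Schwarz \cite{Sch} and, in the real case, from Richardson and Slodowy \cite{RS}. (An analytic account of real Kempf--Ness theory is given in \cite{BL}.) Bergeron's results also cover nilpotent groups and the spaces $\hom(\Gamma,G)$, which we do not consider.

We keep Bergeron's set $\N$ and the rescaling on it. What we simplify is the hard step, the homeomorphism $\N/K\cong\X_\Gamma(G)$. All the results just listed are replaced by Lemmas \ref{lem:exist} and \ref{lem:unique}, each of which follows in a few lines from the identity \eqref{eq:key}. Two observations make this possible. First, since $\Gamma$ is Abelian, each matrix $\rho(\gamma)$ lies in the stabilizer of $\rho$, and this forces a representation of minimal norm to be normal. Second, the eigenvalues give a lower bound for the norm that is invariant, continuous, and attained on $\N$. This controls nearby orbits as well as single ones.

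The article is arranged as follows. Section \ref{sec:setup} lists the general facts we assume and proves the identity. Section \ref{sec:abelian} establishes the homeomorphism, and Section \ref{sec:retraction} gives the retraction.

\section{Quotients and the Polar Decomposition}\label{sec:setup}

\subsection{Standard facts}

For an invertible matrix $g$, write $g^*$ for its conjugate transpose and $|g|:=(g^*g)^{1/2}$. The matrix $g|g|^{-1}$ is unitary, and the positive definite matrix $|g|^t$ depends continuously on $g$ and on $t\in\R$. Besides linear algebra, we use three facts, and the last serves only for the statement about the GIT quotient.

\begin{enumerate}
\item[(A)] \emph{Cartan decomposition} (\cite{Mo}; see also \cite[\S2]{RS}). We may realize $G$ as an algebraic subgroup of $\SL(n,\C)$, or of $\SL(n,\R)$ in the real case, so that $K=G\cap\U(n)$ and $|g|^t\in G$ for all $g\in G$ and $t\in\R$. In particular, $g|g|^{-1}\in K$.

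\item[(B)] \emph{Each $G$-orbit in $\hom(\Gamma,G)$ is open in its closure.} Indeed, an orbit is semi-algebraic, so it contains a non-empty open subset of its closure \cite[\S2.8]{BCR}, and the translates of this subset cover it.

\item[(C)] \emph{The GIT quotient} \cite[Ch.~6]{Do}. For complex $G$, the space $\hom(\Gamma,G)\quot G$ is the affine variety whose regular functions are the invariant regular functions on $\hom(\Gamma,G)$. The quotient morphism $\pi$ is surjective, and each of its fibers contains exactly one closed orbit.
\end{enumerate}

Fix generators $\gamma_1,\dots,\gamma_r$ of $\Gamma$. Evaluation on them identifies $\hom(\Gamma,G)$ with a closed subset of $V:=M_n(\C)^r$. Write $g\cdot v$ for simultaneous conjugation, and give $V$ the inner product
\[
\langle v,w\rangle:=\sum_{i=1}^r\operatorname{Re}\operatorname{tr}(v_iw_i^*).
\]
Then $\langle g\cdot v,w\rangle=\langle v,g^*\cdot w\rangle$, so unitary matrices act by isometries.

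\subsection{An identity and an inequality}

\begin{lem}
Let $g\in G$, $p=|g|$ and $v\in V$. Then
\begin{equation}\label{eq:key}
\|p\cdot v-v\|^2=\|g\cdot v\|^2+\|v\|^2-2\,\|p^{1/2}\cdot v\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Expand the left side, and use $\|p\cdot v\|=\|g\cdot v\|$ and $\langle p\cdot v,v\rangle=\|p^{1/2}\cdot v\|^2$.
\end{proof}

For $v\in V$, let $s(v)$ be the sum of $|\lambda|^2$ over all eigenvalues $\lambda$ of $v_1,\dots,v_r$, counted with multiplicity. It is a continuous function of the characteristic polynomials of the $v_i$, so $s$ is continuous and $G$-invariant. Each $v_i$ is unitarily conjugate to a triangular matrix, and to a diagonal one if it is normal. This gives Schur's inequality:
\begin{equation}\label{eq:schur}
s(v)\le\|v\|^2,\qquad\text{with equality if $v_1,\dots,v_r$ are normal.}
\end{equation}

\section{Normal Representations of Abelian Groups}\label{sec:abelian}

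For the rest of the article $\Gamma$ is Abelian. Define
\[
\N:=\{\rho\in\hom(\Gamma,G)\ |\ \rho(\gamma_1),\dots,\rho(\gamma_r)\text{ are normal matrices}\}.
\]
This set is closed in $V$, is $K$-stable, and contains $\hom(\Gamma,K)$.

\begin{lem}\label{lem:exist}
Every non-empty closed $G$-stable subset of $\hom(\Gamma,G)$ meets $\N$.
\end{lem}

\begin{proof}
The subset is closed in $V$, so it has a point $\rho$ of least norm. Fix $i$, and put $g=\rho(\gamma_i)$ and $p=|g|$. Since $\Gamma$ is Abelian, $g\cdot\rho=\rho$. Since $p^{1/2}\in G$, identity \eqref{eq:key} and minimality give
\[
\|p\cdot\rho-\rho\|^2=2\|\rho\|^2-2\|p^{1/2}\cdot\rho\|^2\le0 .
\]
So $p$ commutes with $\rho(\gamma_i)=g$, and therefore $gg^*=gp^2g^{-1}=p^2=g^*g$.
\end{proof}

\begin{lem}\label{lem:unique}
Let $\rho,\sigma\in\N$. If $\rho_j\to\rho$ and $g_j\cdot\rho_j\to\sigma$ for some sequences $\rho_j\in V$ and $g_j\in G$, then $\sigma\in K\cdot\rho$.
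\end{lem}

\begin{proof}
Write $g_j=k_jp_j$ with $k_j\in K$ and $p_j=|g_j|$. By \eqref{eq:schur} and the invariance of $s$, we have $\|p_j^{1/2}\cdot\rho_j\|^2\ge s(\rho_j)=s(g_j\cdot\rho_j)$. Hence \eqref{eq:key} gives
\[
\|p_j\cdot\rho_j-\rho_j\|^2\le\bigl(\|g_j\cdot\rho_j\|^2-s(g_j\cdot\rho_j)\bigr)+\bigl(\|\rho_j\|^2-s(\rho_j)\bigr).
\]
The two brackets tend to $\|\sigma\|^2-s(\sigma)=0$ and $\|\rho\|^2-s(\rho)=0$, so $p_j\cdot\rho_j\to\rho$. Along a subsequence $k_j\to k\in K$, and then $\sigma=\lim k_j\cdot(p_j\cdot\rho_j)=k\cdot\rho$.
\end{proof}

\begin{prop}\label{prop:homeo}
We have $\N\subset\hom(\Gamma,G)^{ps}$, and the induced map $\N/K\to\X_\Gamma(G)$ is a homeomorphism. For complex $G$, so is the map $\N/K\to\hom(\Gamma,G)\quot G$ induced by $\pi$.
\end{prop}

\begin{proof}
Let $\rho\in\N$. Lemma \ref{lem:unique}, with $\rho_j=\rho$, shows that
\begin{equation}\label{eq:orbit}
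\overline{G\cdot\rho}\cap\N=K\cdot\rho .
\end{equation}
So the $G$-stable set $\overline{G\cdot\rho}\setminus G\cdot\rho$ misses $\N$. It is closed by (B), hence empty by Lemma \ref{lem:exist}. Thus $\rho$ is polystable. The continuous map $\N/K\to\X_\Gamma(G)$ is surjective by Lemma \ref{lem:exist} and injective by \eqref{eq:orbit}. By (C), the map to the GIT quotient is also a continuous bijection. It remains to see that both maps are closed. Let $C\subset\N$ be closed and $K$-stable.

For the first map, we must show that $G\cdot C$ is closed in $\hom(\Gamma,G)^{ps}$. Suppose that $g_j\cdot\rho_j\to\sigma$, with $\rho_j\in C$ and $\sigma$ polystable. After conjugating the sequence and its limit by one element of $G$, we may assume that $\sigma\in\N$. Since $\|\rho_j\|^2=s(\rho_j)=s(g_j\cdot\rho_j)\to s(\sigma)$, a subsequence of $(\rho_j)$ converges to some $\rho\in C$. Lemma \ref{lem:unique} now gives $\sigma\in K\cdot\rho\subset C$.

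For the second map, suppose that $\pi(\rho_j)\to y$, with $\rho_j\in C$. The characteristic polynomials of the $\rho_j(\gamma_i)$ converge, because their coefficients are invariant regular functions. So $\|\rho_j\|^2=s(\rho_j)$ is again bounded, a subsequence of $(\rho_j)$ converges to some $\rho\in C$, and $y=\pi(\rho)\in\pi(C)$.
\end{proof}

\begin{rem}
The ingredients of the two lemmas are classical. Minimizing the norm is the idea of Kempf and Ness, and \eqref{eq:key} is a midpoint form of their convexity. The proof of Lemma \ref{lem:exist} rederives the known fact that the stabilizer of a minimal vector is preserved by the polar decomposition \cite{KN,RS}. The quantity $\|v\|^2-s(v)$ is the square of Henrici's departure from normality \cite{He}. Lemma \ref{lem:unique} is a stable version of the theorem that a similarity between normal matrices may be replaced by its unitary part \cite{Pu}. Our contribution is to combine these into a direct proof of Proposition \ref{prop:homeo}.
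\end{rem}

\section{The Deformation Retraction}\label{sec:retraction}

We finish by moving eigenvalues radially to the unit circle. This deformation comes from \cite{PS,FL14} and was applied to $\N$ in \cite{Be}. We write it with the polar formula used for free groups in \cite{FL09,CFLO}, which makes it clear that it is continuous and stays in $G$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\rho\in\N$, $t\in[0,1]$ and $\gamma\in\Gamma$, set
\[
\rho_t(\gamma):=\rho(\gamma)\,|\rho(\gamma)|^{-t}.
\]
This matrix lies in $G$ by (A). Commuting normal matrices have a common orthonormal eigenbasis in $\C^n$. In such a basis $\rho=\operatorname{diag}(\chi_1,\dots,\chi_n)$ for some homomorphisms $\chi_l:\Gamma\to\C^*$, and
\[
\rho_t=\operatorname{diag}\bigl(\chi_1|\chi_1|^{-t},\dots,\chi_n|\chi_n|^{-t}\bigr).
\]
So $\rho_t$ is a homomorphism and belongs to $\N$. By its defining formula, $(t,\rho)\mapsto\rho_t$ is continuous and $K$-equivariant. Moreover $\rho_0=\rho$, $\rho_1\in\hom(\Gamma,K)$, and $\rho_t=\rho$ for all $t$ if $\rho\in\hom(\Gamma,K)$.

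The projection $[0,1]\times\N\to[0,1]\times(\N/K)$ is open, hence a quotient map. The homotopy therefore descends to a strong deformation retraction of $\N/K$ onto its subspace $\hom(\Gamma,K)/K$. Proposition \ref{prop:homeo} completes the proof.
\end{proof}

\begin{rem}\label{rem:discontinuous}
One cannot bypass $\N$ by treating the rescaling of eigenvalues as a homotopy on all semisimple elements, as is done in Section 4 of the arXiv version of \cite{FL14}. Niemiec \cite{Ni} showed that a non-holomorphic function on an open subset of $\C$ acts discontinuously on diagonalizable matrices of size at least $3$. Here is an example in $\SL(3,\C)$ for $f(z)=z/|z|$. Let $\omega=e^{2\pi i/3}$ and $z_j=\exp(\varepsilon\omega^j)$, with $\varepsilon>0$ small, and put
\[
g_\varepsilon=\begin{pmatrix}z_0&\sqrt\varepsilon&0\\0&z_1&\sqrt\varepsilon\\0&0&z_2\end{pmatrix}.
\]
This matrix has distinct eigenvalues, and $g_\varepsilon\to I$ as $\varepsilon\to0$. By Lagrange interpolation, the upper right entry of $f(g_\varepsilon)-I$ is
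\[
\varepsilon\sum_{j=0}^2\frac{f(z_j)-1}{\prod_{l\ne j}(z_j-z_l)}
=\sum_{j=0}^2\frac{\omega^j-\omega^{2j}}{6\,\omega^{2j}}+O(\varepsilon)=-\frac12+O(\varepsilon).
\]
So $f(g_\varepsilon)$ does not tend to $f(I)=I$. The difficulty disappears on the quotient. The rescaling of \cite{FL14} is $G$-equivariant and sends $\rho\in\N$ to $\rho_t$, so the family of maps it induces on $\X_\Gamma(G)$ is the one shown above to be continuous.
\end{rem}

\end{document}
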